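\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb, amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rT}{{}^{\mathrm{t}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\, #1)}

\begin{document}

\title[The structure theorem for Siegel modular forms modulo $p$]{A short proof of the structure theorem\\ for Siegel modular forms modulo $p$}
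\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Raum and Richter that describes the ring of Siegel modular forms of degree $g$ modulo a prime $p$. A counting argument with Hecke operators removes the need for the theorems of Swinnerton-Dyer and Katz, and it works equally well modulo powers of $p$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:introduction}

A cornerstone of the theory of Serre~\cite{Serre} and Swinnerton-Dyer~\cite{SwD} is that, modulo a prime $p \ge 5$, every relation among the $q$-expansions of modular forms of level one is a consequence of $E_{p-1} \equiv 1$. Katz~\cite{Katz73, Katz75} treats higher levels and prime power moduli by means of Igusa's irreducibility theorem. Nagaoka~\cite{Na00, Na05} obtains the analogous description for Siegel modular forms of degree~$2$. Weissauer~\cite{Wei} deals with geometric Siegel modular forms for large~$p$, using the Picard group of the moduli stack together with~\cite{SwD}. Ichikawa~\cite{Ichi} shows by algebraic geometry that congruent Siegel modular forms have congruent weights, and B\"ocherer and Nagaoka~\cite{BN10} deduce this fact from its counterpart for elliptic modular forms of higher level. Raum and Richter~\cite{RR} prove the structure theorem for every degree~$g$ and every prime $p \ge g+3$. The purpose of this note is to prove their theorem directly, without assuming even the case $g = 1$. We begin with the notation.

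Let $g \ge 1$, let $p$ be a prime, and let $\Zp$ be the ring of rational numbers with denominator prime to~$p$. The Siegel modular forms of weight~$k$ for $\Sp_g(\ZZ)$ with Fourier coefficients in $\Zp$ form a module $\rmM^{(g)}_k(\Zp)$, and the direct sum of these modules is the graded ring $\rmM^{(g)}_\bullet(\Zp)$. Congruences are always understood coefficientwise. The Fourier series of all finite sums $\sum_k \Phi_k$ with $\Phi_k \in \rmM^{(g)}_k(\Zp)$, reduced modulo~$p$, form the ring $\rmM^{(g)}_\bullet(\Fp)$.

For $p \ge g+3$, B\"ocherer and Nagaoka~\cite{BN07} construct a form $\Psi_{p-1} \in \rmM^{(g)}_{p-1}(\Zp)$ with $\Psi_{p-1} \equiv 1 \pmod{p}$. Given a presentation
\begin{gather}
\label{eq:presentation}
  \rmM^{(g)}_\bullet(\Zp) \cong \Zp[x_1, \ldots, x_n] / C ,
\end{gather}
let $B$ be a polynomial that represents $\Psi_{p-1}$. We use the same letters for the reductions of $B$ and $C$ modulo~$p$. The following is Theorem~1.1 of~\cite{RR}.

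\begin{theorem}[Raum and Richter]
\label{thm:structure}
If $p \ge g+3$, then reduction of Fourier series and~\eqref{eq:presentation} induce isomorphisms
\begin{gather*}
  \rmM^{(g)}_\bullet(\Fp)
\cong
  \big( \rmM^{(g)}_\bullet(\Zp) \otimes \Fp \big) / \langle 1 - \Psi_{p-1} \rangle
\cong
  \Fp[x_1, \ldots, x_n] / \big( C + \langle 1 - B \rangle \big) .
\end{gather*}
\end{theorem}

The filtration $\omega(\Phi)$ of a form $\Phi$ is the infimum of the integers $k'$ such that $\Phi$ is congruent modulo~$p$ to an element of $\rmM^{(g)}_{k'}(\Zp)$. We also recover Corollary~1.2 of~\cite{RR}.

\begin{corollary}
\label{cor:filtration}
Suppose that $p \ge g+3$ and that the polynomial $A$ represents $\Phi \in \rmM^{(g)}_k(\Zp)$. Then $\omega(\Phi) < k$ holds precisely when $B$ divides $A$ in $\Fp[x_1, \ldots, x_n]/C$.
\end{corollary}

The difficulty in Theorem~\ref{thm:structure} is to separate weights that are incongruent modulo $p-1$. This is done by the next result, in which $p$ is unrestricted. Only the case $m = 1$ is needed, but the proof is the same for all~$m$.

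\begin{theorem}
\label{thm:weights}
Let $p$ be any prime, let $m \ge 1$, and let $t$ be an integer prime to~$p$. For finitely many forms $\Phi_k \in \rmM^{(g)}_k(\Zp)$,
\begin{gather*}
  \sum_k \Phi_k \equiv 0 \pmod{p^m}
  \qquad\text{implies}\qquad
  \sum_k t^k\, \Phi_k \equiv 0 \pmod{p^m} .
\end{gather*}
\end{theorem}

The idea is easiest to see for $g = 1$. Apply the Hecke operator $\ell\, T_\ell$ to each $\Phi_k$, where $\ell \equiv t \pmod{p^m}$ is prime, and add the results. The part of the operator that does not depend on the weight contributes nothing modulo~$p^m$. What remains is $h(q^\ell)$, where $h$ is the reduction of $\sum_k t^k \Phi_k$. There are infinitely many choices of $\ell$, but only finitely many reductions of forms of bounded weight. So $h$ is constant, and multiplication by a cusp form disposes of the constant.

In comparison, Raum and Richter separate the weights by passing from Siegel modular forms to Jacobi forms of matrix index, and from there to Jacobi forms of scalar index. They then use the generators of the ring of weak Jacobi forms~\cite{EZ}, Sofer's analysis of these modulo~$p$~\cite{Sof}, and finally Swinnerton-Dyer's theorem. The method of B\"ocherer and Nagaoka~\cite{BN10} reaches degree one in a single step, but it raises the level, and one then has to invoke Katz's results. We borrow that single step, and we prove it in Lemma~\ref{la:extract}. Our contribution is the counting argument, which works at every level prime to~$p$ and which we have not seen used for this purpose. As a result, the whole proof rests on five textbook facts: the finite dimensionality of spaces of elliptic modular forms, the formula for $T_\ell$, the expansion of the cusp form~$\Delta$, Koecher's principle, and Dirichlet's theorem on primes in arithmetic progressions. The hypothesis $p \ge g+3$ serves only to provide the form $\Psi_{p-1}$ that occurs in the statement.

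Section~\ref{sec:elliptic} concerns elliptic modular forms and contains the counting argument. Section~\ref{sec:siegel} concerns Siegel modular forms. We prove Theorem~\ref{thm:weights} in Section~\ref{sec:siegel-mod-p}, and Theorem~\ref{thm:structure} and Corollary~\ref{cor:filtration} in Section~\ref{sec:structure}. The criterion for $U(p)$ congruences in~\cite{RR} is a separate result, which we do not reprove. Section~\ref{sec:example} contains an example that bears on its hypotheses.

\section{Elliptic modular forms}
\label{sec:elliptic}

\subsection{Preliminaries}

Put $q = e^{2\pi i \tau}$ for $\tau$ in the upper half plane~$\HH$. Let $\rmM_k(\Gamma_1(N))$ be the space of modular forms $f = \sum_{n \ge 0} c(f;n)\, q^n$ of weight~$k$ for $\Gamma_1(N)$, and let $\rmM_k(\Gamma_1(N), \Zp)$ consist of those with coefficients in~$\Zp$.

Since $\rmM_k(\Gamma_1(N))$ is finite dimensional, there is a $b$ such that its elements are determined by their first $b$ coefficients. Hence $\rmM_k(\Gamma_1(N), \Zp)$ embeds into $\Zp^{\,b}$ and is a finitely generated $\Zp$-module. In particular, its image in $(\ZZ/p^m\ZZ)[[q]]$ is a finite set.

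For a prime $\ell \equiv 1 \pmod{N}$, the Hecke operator $T_\ell$ maps $\rmM_k(\Gamma_1(N))$ to itself, and it is given by
\begin{gather}
\label{eq:hecke}
  T_\ell f = \sum_{n \ge 0} c(f; \ell n)\, q^n + \ell^{k-1} \sum_{n \ge 0} c(f;n)\, q^{\ell n}
\end{gather}
(see Proposition~5.2.2 of~\cite{DS}; the diamond operator $\langle \ell \rangle$ is trivial for such~$\ell$). Thus $\ell\, T_\ell$ preserves $\rmM_k(\Gamma_1(N), \Zp)$.

\subsection{Elliptic modular forms modulo $p^m$}

The statement below belongs to Katz's theory of divided congruences~\cite{Katz75}. Our point is that it has a direct proof.

\begin{proposition}
\label{prop:elliptic}
Let $N$ and $t$ be prime to~$p$, and let $f_k \in \rmM_k(\Gamma_1(N), \Zp)$ for $k$ in a finite set~$K$. If $\sum_k f_k \equiv 0 \pmod{p^m}$, then $\sum_k t^k f_k \equiv 0 \pmod{p^m}$.
\end{proposition}

\begin{proof}
The cusp form $\Delta = q \prod_{n \ge 1} (1-q^n)^{24}$ of weight~$12$ is $q$ times a unit of $\ZZ[[q]]$. Replacing each $f_k$ by $\Delta f_k$ multiplies the two sums by $\Delta$ and by $t^{12}\Delta$, which affects neither the hypothesis nor the conclusion. We may therefore assume that every $f_k$ has constant term zero.

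Let $V$ be the image of $\sum_{k \in K} \rmM_k(\Gamma_1(N), \Zp)$ in $(\ZZ/p^m\ZZ)[[q]]$. This is a finite set. Let $h(q)$ be the reduction of $\sum_k t^k f_k$. As $p \nmid Nt$, Dirichlet's theorem provides infinitely many primes $\ell$ with
\begin{gather*}
  \ell \equiv 1 \pmod{N}
  \qquad\text{and}\qquad
  \ell \equiv t \pmod{p^m} .
\end{gather*}
For each of them, \eqref{eq:hecke} gives
\begin{gather*}
  \sum_k \ell\, T_\ell f_k
=
  \ell \sum_n \Big( \sum_k c(f_k; \ell n) \Big) q^n
  + \sum_n \Big( \sum_k \ell^k c(f_k; n) \Big) q^{\ell n} .
\end{gather*}
Modulo $p^m$, the first term on the right vanishes by hypothesis, and the second one is $h(q^\ell)$. Hence $h(q^\ell) \in V$ for infinitely many~$\ell$.

If $h \ne 0$, then $h$ vanishes to some order $\nu \ge 1$ at $q = 0$, and $h(q^\ell)$ vanishes to order exactly $\ell\nu$. The series $h(q^\ell)$ are then pairwise distinct, which contradicts the finiteness of~$V$. Thus $h = 0$.
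\end{proof}

\begin{remark}
It is a familiar idea to detect the weight through the factor $\ell^{k-1}$; see~\cite{CKR} for the case of eigenforms. The last step of the proof is a soft substitute for a lemma of Mazur (Lemma~II.5.9 of~\cite{Maz}) on modular forms that are power series in $q^\ell$ for a single prime~$\ell$. Having infinitely many primes at hand allows us to count instead.
\end{remark}

\section{Siegel modular forms}
\label{sec:siegel}

\subsection{Preliminaries}

Let $g \ge 2$, and write $e(x) = e^{2\pi i x}$. The group $\Sp_g(\QQ)$ of symplectic $2g \times 2g$ matrices acts on functions on the Siegel upper half space $\HH_g$ by
\begin{gather*}
  \big( G \,|_k \smat{a}{b}{c}{d} \big)(Z) = \det(cZ+d)^{-k}\, G\big( (aZ+b)(cZ+d)^{-1} \big) .
\end{gather*}
The matrices in $\Sp_g(\ZZ)$ that are congruent to the identity modulo~$L$ form a normal subgroup $\Gamma^{(g)}(L)$. A Siegel modular form of weight~$k$ and level~$L$ is a holomorphic function $G$ on $\HH_g$ that is invariant under this subgroup.

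Let $\Lambda_g$ be the lattice of symmetric half-integral $g \times g$ matrices with integral diagonal. By Koecher's principle (see~\cite{Fre}), every form $G$ of level $L$ has an absolutely convergent expansion
\begin{gather}
\label{eq:fourier}
  G(Z) = \sum_{T \in L^{-1}\Lambda_g,\; T \ge 0} c(G;T)\, e(\tr(TZ)) .
\end{gather}
We set $c(G;T) = 0$ for all other~$T$, and we write $c(G; n, r, M)$ for $c(G;T)$ when
\begin{gather*}
  T = \begin{pmatrix} n & \rT r/2 \\ r/2 & M \end{pmatrix}
\end{gather*}
with $M$ of size $g-1$. If $T \ge 0$, then $r_j^2 \le 4 n M_{jj}$, and therefore
\begin{gather}
\label{eq:bound}
  |r_j| \le n + \tr(M) \qquad (1 \le j \le g-1) .
\end{gather}
In particular, all sums over $r$ with fixed $n$ and $M$ are finite.

\subsection{Siegel modular forms modulo $p^m$}
\label{sec:siegel-mod-p}

The next lemma is a version of the ``integral extract'' of B\"ocherer and Nagaoka~\cite{BN10} (see also Section~3.2 of~\cite{BK}). It is a statement over the complex numbers and involves no congruences between modular forms.

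\begin{lemma}
\label{la:extract}
Let $\Phi$ be a Siegel modular form of degree $g \ge 2$, weight~$k$, and level~$1$. For $N \ge 1$, $r_0 \in \ZZ^{g-1}$, and $M \in \Lambda_{g-1}$, the series
\begin{gather*}
  f(\tau) = \sum_{n \ge 0} \Big( \sum_{r \equiv r_0 \pmod{N}} c(\Phi; n, r, M) \Big) q^n
\end{gather*}
belongs to $\rmM_k(\Gamma_1(N^2))$.
\end{lemma}

\begin{proof}
For $\mu \in \ZZ^{g-1}$ put $S_\mu = \frac{1}{N} \smat{0}{\rT\mu}{\mu}{0}$ and $u_\mu = \smat{1}{S_\mu}{0}{1} \in \Sp_g(\QQ)$. If $1 + N^2 X \in \Gamma^{(g)}(N^2)$, then
\begin{gather*}
  u_\mu (1 + N^2 X)\, u_\mu^{-1} = 1 + (N u_\mu)\, X\, (N u_\mu^{-1})
\end{gather*}
is integral and symplectic, so it fixes~$\Phi$. Hence $(\Phi \,|_k\, u_\mu)(Z) = \Phi(Z + S_\mu)$ has level~$N^2$. The same is then true of
\begin{gather*}
  F(Z)
:=
  N^{1-g} \sum_{\mu \in \{0, \ldots, N-1\}^{g-1}} e(-\rT r_0 \mu / N)\, \Phi(Z + S_\mu)
=
  \sum_{T:\; r \equiv r_0 \pmod{N}} c(\Phi; T)\, e(\tr(TZ)) ,
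\end{gather*}
where the last equality holds because $\tr(T S_\mu) = \rT r \mu / N$.

For any form $G$ of level $N^2$, let $G^\flat(\tau)$ be the coefficient of $e(\tr(MW))$ in the Fourier expansion of $G \smat{\tau}{0}{0}{W}$ with respect to $W \in \HH_{g-1}$. By~\eqref{eq:fourier}, $G^\flat = \sum_{n \ge 0} \sum_r c(G; n, r, M)\, q^n$ is a power series in $q^{1/N^2}$ that converges on~$\HH$. We have $F^\flat = f$.

Given $\gamma = \smat{a}{b}{c}{d} \in \SL_2(\ZZ)$, the matrix
\begin{gather*}
  \widehat{\gamma}
=
  \begin{pmatrix}
    a & 0 & b & 0 \\
    0 & 1_{g-1} & 0 & 0 \\
    c & 0 & d & 0 \\
    0 & 0 & 0 & 1_{g-1}
  \end{pmatrix}
\in \Sp_g(\ZZ)
\end{gather*}
sends $\smat{\tau}{0}{0}{W}$ to $\smat{\gamma\tau}{0}{0}{W}$ with factor of automorphy $c\tau + d$. Consequently,
\begin{gather*}
  f \,|_k\, \gamma = \big( F \,|_k\, \widehat{\gamma} \big)^\flat .
\end{gather*}
Here $F \,|_k\, \widehat{\gamma}$ has level $N^2$, since $\Gamma^{(g)}(N^2)$ is normal. Thus every $f \,|_k\, \gamma$ is a power series in $q^{1/N^2}$, which is the condition at the cusps. If $\gamma \equiv 1 \pmod{N^2}$, then $\widehat{\gamma}$ fixes $F$, and so $\gamma$ fixes~$f$. Finally, $f$ is fixed by $\smat{1}{1}{0}{1}$, which together with these $\gamma$ generates $\Gamma_1(N^2)$.
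\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
For $g = 1$ this is Proposition~\ref{prop:elliptic} with $N = 1$. Let $g \ge 2$, and fix a matrix $T_0 \ge 0$ in $\Lambda_g$, with blocks $n_0$, $r_0$, $M$. Choose an integer $N > 2\, \tr(T_0)$ prime to~$p$, and let $f_k$ be the form that Lemma~\ref{la:extract} attaches to $\Phi_k$, $N$, $r_0$, and~$M$.

Each coefficient of $f_k$ is a sum of coefficients of $\Phi_k$ over a finite set of indices that does not depend on~$k$. Hence $f_k \in \rmM_k(\Gamma_1(N^2), \Zp)$ and $\sum_k f_k \equiv 0 \pmod{p^m}$. If a vector $r \equiv r_0 \pmod{N}$ contributes to $c(f_k; n_0)$, then by~\eqref{eq:bound} the entries of $r - r_0$ have absolute value at most $2\, \tr(T_0) < N$, so that $r = r_0$. Therefore $c(f_k; n_0) = c(\Phi_k; T_0)$, and Proposition~\ref{prop:elliptic} gives
\begin{gather*}
  \sum_k t^k c(\Phi_k; T_0) = \sum_k t^k c(f_k; n_0) \equiv 0 \pmod{p^m} .
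\end{gather*}
Since $T_0$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Suppose that $\Phi$ and $\Phi'$ have weights $k$ and $k'$, that $\Phi \equiv \Phi' \pmod{p^m}$, and that $\Phi \not\equiv 0 \pmod{p}$. Theorem~\ref{thm:weights} gives $(t^k - t^{k'})\, \Phi \equiv 0$, and hence $t^k \equiv t^{k'} \pmod{p^m}$, for all $t$ prime to~$p$. For odd $p$ this says that $(p-1)p^{m-1}$ divides $k - k'$. This is the level one case of the weight congruences in~\cite{Serre, Ichi, BN10}.
\end{remark}

\subsection{Structure of $\rmM^{(g)}_\bullet(\Fp)$}
\label{sec:structure}

Now let $g \ge 1$. Put $R_k = \rmM^{(g)}_k(\Zp) \otimes \Fp$ and $R = \bigoplus_k R_k$, and let $\Psi \in R_{p-1}$ be the class of $\Psi_{p-1}$. Reduction of Fourier series is a surjective ring homomorphism
\begin{gather*}
  \pi : R \longrightarrow \rmM^{(g)}_\bullet(\Fp)
  \qquad\text{with}\qquad
  \pi(\Psi) = 1 .
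\end{gather*}
It is injective on each $R_k$: if $\Phi \in \rmM^{(g)}_k(\Zp)$ is congruent to zero modulo~$p$, then $p^{-1}\Phi$ also lies in $\rmM^{(g)}_k(\Zp)$. Once the weights have been separated, it remains to make a relation homogeneous by means of~$\Psi$, as is done in~\cite{RR}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The kernel of $\pi$ contains $1 - \Psi$. Conversely, let $y = \sum_k y_k$ with $y_k \in R_k$ lie in the kernel. By Theorem~\ref{thm:weights}, so does $\sum_k t^k y_k$ for every $t \in \Fp^\times$. The sum $\sum_{t \in \Fp^\times} t^j$ equals $-1$ if $p-1$ divides~$j$, and it vanishes otherwise. Hence, for every integer~$a$,
\begin{gather}
\label{eq:grading}
  \sum_{k \equiv a \pmod{p-1}} y_k
=
  - \sum_{t \in \Fp^\times} t^{-a} \sum_k t^k y_k
\;\in\; \ker \pi .
\end{gather}
To show that $y \in \langle 1 - \Psi \rangle$, we may thus assume that all weights in $y$ are congruent modulo $p-1$. Let $w$ be the largest of them. The element
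\begin{gather*}
  z = \sum_k \Psi^{(w-k)/(p-1)}\, y_k \;\in\; R_w
\end{gather*}
is congruent to $y$ modulo $1 - \Psi$. Therefore $\pi(z) = 0$, and $z = 0$ because $\pi$ is injective on~$R_w$. This proves that $\ker\pi = \langle 1 - \Psi \rangle$, which is the first isomorphism. The second one follows on tensoring~\eqref{eq:presentation} with~$\Fp$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filtration}]
Let $y \in R_k$ be the class of~$\Phi$. If $y = \Psi y'$, then we may replace $y'$ by its component of weight $k - p + 1$, and $\pi(y) = \pi(y')$ shows that $\omega(\Phi) < k$.

Conversely, suppose that $\pi(y) = \pi(y')$ with $y' \in R_{k'}$ and $k' < k$. If $k - k' = j(p-1)$ for an integer~$j$, then $y = \Psi^j y'$, since $\pi$ is injective on~$R_k$. Otherwise, \eqref{eq:grading} applied to $y - y'$ gives $\pi(y) = 0$, and so $y = 0$. In both cases $\Psi$ divides~$y$.
\end{proof}

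\begin{remark}
Both proofs apply to every prime $p$ for which some form in $\rmM^{(g)}_{p-1}(\Zp)$ is congruent to~$1$ modulo~$p$.
\end{remark}

\subsection{An example concerning $U(p)$ congruences}
\label{sec:example}

This section is independent of the proofs above. It shows that part~a) of Theorem~1.3 in the arXiv version of~\cite{RR} needs a lower bound on the weight. As in that paper, $\mathbb{D}$ multiplies $c(\Phi;T)$ by $\det T$, and $U(p)$ retains the terms with $p \mid \det T$.

Let $\Phi$ be the theta series of degree $g = 7$ of the lattice $E_8$, which has weight $k = 4$. Let $2M$ be the Gram matrix of six linearly independent vectors of~$E_8$. For all large $p$, neither $\det(2M)$ nor the positive integer $c(\Phi; 0, 0, M)$ is divisible by~$p$, so the hypotheses of that theorem hold. Moreover, $\Phi \,|\, U(p)$ has constant term~$1$. The stated formula then gives $\omega(\mathbb{D}^p \Phi) = 2p + 4$. However, $\mathbb{D}^p \Phi \equiv \mathbb{D}\Phi \pmod{p}$ by Fermat's little theorem, and by~\cite{BN07} the series $\mathbb{D}\Phi$ is congruent to a form of weight $k + p + 1 = p + 5$.

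\end{document}
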